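\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{tthm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Cotype $(q,H)$ of noncommutative $L_p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H. H. Lee determined the subquadratic homogeneous Hilbertian operator spaces $H$ for which $S_p$ or $L_p(\mu)$, $1\leq p\leq 2$, has cotype $(2,H)$. We extend his criterion to cotype $(q,H)$ of $L_p(\M)$ for every von Neumann algebra $\M$ and all finite exponents off the half line $q=p>2$. On this half line we prove it for perfectly Hilbertian $H$, disprove it for general $H$, and find the correct criterion for subhomogeneous $\M$. We also characterize cotype $(2,H)$ for arbitrary operator spaces and compute the best $S_q$-cotype of the Schatten classes.
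\end{abstract}
\maketitle

\section{Introduction}
Cotype is a basic local invariant of a Banach space, and it has several counterparts for operator spaces. Building on Pisier's $OH$-cotype 2 and Junge's cotype $(2,R+C)$ (\cite{J}), H. H. Lee introduced in \cite{L} the notion of cotype $(q,H)$, which depends on a Hilbertian operator space $H$. This paper is about the pairs $(q,H)$ that occur for $L_p$ spaces.

We begin with the definitions. Let $H$ be an operator space isometric to $\ell_2$ which is homogeneous, that is, $\norm{T}_{cb}=\norm{T}$ for all $T:H\to H$. Its $n$-dimensional version is $H_n$. We assume that $H$ is \emph{subquadratic}:
$$\norm{x}^2_{\min}\leq \sum_i\norm{(I\otimes P_i)x}^2_{\min},\qquad x\in B(\ell_2)\otimes H,$$
for every finite family of orthogonal projections $P_i$ with sum $I_H$. If $H^*$ is subquadratic too, $H$ is called \emph{perfectly Hilbertian} (\cite{P2}). For an operator space $E$ and $u:\ell_2^n\to E$ put
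$$\ell(u)=\Big(\E\Big\Vert\sum_k g_kue_k\Big\Vert^2\Big)^{\frac12},\qquad \norm{u}_H=\norm{u:H_n^*\to E}_{cb},$$
where the $g_k$ are independent standard gaussians, and let $a^o_k(u)=\inf\{\norm{u-v}_H:\rk v<k\}$. We say that $E$ has \emph{cotype $(2,H)$} if, for some constant $K$, every such $u$ factors as
$$u:\ell_2^n\stackrel{A}{\longrightarrow}\ell_2^m\stackrel{B}{\longrightarrow}E\quad\text{with}\quad \norm{A}_2\norm{B}_H\leq K\ell(u).$$
Here $\norm{\cdot}_s$ is the Schatten norm; see Definition 3.1 and Proposition 3.2 of \cite{L}. For $2<q\leq\infty$, \emph{cotype $(q,H)$} means that $\norm{(a^o_k(u))_k}_{\ell_q}\leq K\ell(u)$.

Let $R[r]=[R,C]_{1/r}$ and $C[r]=[C,R]_{1/r}$. We write $RC[r]$ for $R[r]\cap C[r]$ if $r\geq2$, and for $R[r]+C[r]=RC[r']^*$ if $r<2$. Up to complete isomorphism this is $[R\cap C,R+C]_{1/r}$. Lee's theorem (Theorem 3.12 of \cite{L}) concerns $1\leq p\leq2$ and $q=2$. It says that $S_p$ has cotype $(2,H)$ exactly when $id:RC[p]\to H$ is completely bounded, and that $RC[p']$ plays the same role for infinite dimensional $L_p(\mu)$. For other exponents \cite{L} treats particular spaces $H$, and we know of no later extension.

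Our main result covers all exponents and all algebras. It involves the \emph{fundamental function}
$$\varphi_H(n)=\max\Big\{\Big\Vert\sum_{k\leq n}e_{1k}\otimes e_k\Big\Vert_{M_n(H)},\ \Big\Vert\sum_{k\leq n}e_{k1}\otimes e_k\Big\Vert_{M_n(H)}\Big\}.$$
A von Neumann algebra is \emph{subhomogeneous} if it is a finite sum of algebras $L_\infty(\mu_k)\otimes M_k$. Given $\M$ and $p$, we set
\begin{equation}\label{rs}
s=\max\{p,2\},\qquad r=\begin{cases}\max\{p,p'\}&\text{if $\M$ is subhomogeneous,}\\ p&\text{otherwise.}\end{cases}
\end{equation}

\begin{tthm}
Let $\M$ be an infinite dimensional von Neumann algebra, $1\leq p<\infty$ and $2\leq q<\infty$. If $q=p>2$, assume that $H$ is perfectly Hilbertian. Then $L_p(\M)$ has cotype $(q,H)$ if and only if
\begin{equation}\label{crit}
\norm{id:RC_n[r]\to H_n}_{cb}\lesssim n^{\frac1s-\frac1q}.
\end{equation}
If $q>s$, or if $q=s$ and $H$ is perfectly Hilbertian, this is also equivalent to
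\begin{equation}\label{critphi}
\varphi_H(n)\lesssim n^{\frac1{2r'}+\frac1s-\frac1q}.
\end{equation}
\end{tthm}

Lee's theorem is the case $q=s=2$ for $S_p$ and $L_p(\mu)$. The infinite exponents are trivial: every operator space has cotype $(\infty,H)$ (Theorem \ref{thm-cot2}), and an infinite dimensional $\M$ has no finite cotype. One would like to remove the extra assumption at $q=p>2$. This turns out to be impossible.

\begin{tthm}
Let $2<p<\infty$.
\begin{itemize}
\item[(1)] For infinite dimensional subhomogeneous $\M$, the space $L_p(\M)$ has cotype $(p,H)$ if and only if $id:H^*\to\ell_p$ is completely bounded.
\item[(2)] There is a subquadratic homogeneous $H$ such that every $L_p(\M)$ has cotype $(p,H)$, although $id:RC[p]\to H$ is not completely bounded.
\end{itemize}
\end{tthm}

One case remains without an exact criterion: $q=p>2$, $\M$ is not subhomogeneous and $H$ is not perfectly Hilbertian. There we show that \eqref{crit} is sufficient, and that it is necessary up to a factor $\log(n+1)$ but not without loss. We do not know whether the condition in (1) is sufficient for $S_p$.

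Lee's theorem can also be freed from $L_p$ spaces altogether.

\begin{tthm}
An operator space $E$ has cotype $(2,H)$ if and only if it has cotype 2 as a Banach space and every bounded map from $H^*$ into $E$ is completely bounded.
\end{tthm}

Finally, the best $S_q$-cotype of the Schatten classes was left open in section 2 of \cite{L}. We show that $S_p$ has $S_q$-cotype if and only if $\frac1q\leq\min\{\frac1{p'},\frac2p-\frac12\}$.

The closest earlier work on $\varphi_H$ is by Junge and Xu (\cite{JX}). They proved that the row and column fundamental sequences determine the regular homogeneous quotients of subspaces of $R\oplus C$. Our spaces need not be of this kind. Theorem 4.6 of the present paper is not needed for any of the positive results, and it shows that for merely subquadratic $H$ the bound \eqref{critphi} does not imply \eqref{crit} at $q=p>2$.

Section \ref{sec-general} treats general operator spaces and the fundamental function. The main theorem is proved in section \ref{sec-Lp}, and the half line $q=p>2$ is the subject of section \ref{sec-end}. Section \ref{sec-app} contains applications.

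We use operator space theory as in \cite{P3,P5}, and numbers in \cite{L} refer to the arXiv version. A map $u:\ell_2^n\to E$ is identified with the family $x=(ue_k)$, so that $\norm{x}_H=\norm{\sum x_k\otimes e_k}_{E\otimes_{\min}H}$. The same notation is used with other homogeneous spaces in place of $H$. For example $\norm{z}_R=\norm{\sum z_kz_k^*}^{1/2}$ and $\norm{z}_C=\norm{\sum z_k^*z_k}^{1/2}$ for matrices $z_k$. Constants in $\lesssim$ may depend on the exponents and on the spaces, but not on dimensions or maps. The symbols $\varepsilon_k$ denote independent random signs.

\section{Cotype $(q,H)$ of operator spaces}\label{sec-general}

\subsection{Basic properties}
Homogeneity gives $\norm{uT}_H\leq\norm{u}_H\norm{T}$. Subquadraticity will be used in the following form.

\begin{lem}\label{lem-dom}
Let $x$ be a finite family in $E$ and $X$ a random finite family taking finitely many values. If $\sum_k\abs{\xi(x_k)}^2\leq\E\sum_k\abs{\xi(X_k)}^2$ for all $\xi\in E^*$, then $\norm{x}_H^2\leq\E\norm{X}_H^2$.
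\end{lem}
\begin{proof}
Concatenate the values of $X$, each multiplied by the square root of its probability, into one family $y$. Then $\norm{y}_H^2\leq\E\norm{X}_H^2$ by subquadraticity. The hypothesis says that $x=yT$ for a contraction $T$.
\end{proof}

The next proof is a Hahn-Banach argument of the kind used for weights on $E\otimes\overline E$ in \cite{P2}.

\begin{lem}\label{lem-norming}
For every $u:\ell_2^n\to E$ there is a map $v$ from $E$ into a Hilbert space such that $\norm{vw}_2\leq\norm{w}_H$ for all $w:\ell_2^m\to E$, with equality for $w=u$.
\end{lem}
\begin{proof}
Let $V$ be the real span of the tensors $x\otimes\bar x$, ordered as quadratic forms on $E^*$. Put $t_w=\sum_k we_k\otimes\overline{we_k}$ and $\rho(t)=\inf\{\norm{w}_H^2:t\leq t_w\}$. By subquadraticity $\rho$ is sublinear on $V$, and $\rho(t_w)=\norm{w}_H^2$ by Lemma \ref{lem-dom}. Choose a linear functional $\Lambda\leq\rho$ with $\Lambda(t_u)=\rho(t_u)$. Since $\rho(-x\otimes\bar x)=0$, the hermitian form $x\mapsto\Lambda(x\otimes\bar x)$ is positive. So it equals $\norm{vx}^2$ for a map $v$ into a Hilbert space, and $\norm{vw}_2^2=\Lambda(t_w)$.
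\end{proof}

\begin{lem}\label{lem-approx}
Let $u:\ell_2^n\to E$ and $2\leq s\leq q<\infty$.
\begin{itemize}
\item[(1)] Suppose that $u=BA$ and that $\norm{BV}_H\leq k^{\frac1s-\frac1q}$ for every $k$ and every isometry $V$ from $\ell_2^k$ into the domain of $B$. Then $\norm{(a^o_k(u))}_{\ell_q}\lesssim\norm{A}_s$.
\item[(2)] If $E$ has cotype $(q,H)$, there is an orthogonal projection $P$ with $\rk P\leq\frac n2$ and $\norm{u(1-P)}_H\lesssim n^{-\frac1q}\ell(u)$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Let $\sigma_k$ be the singular values of $A$ and $\alpha_j=2^{j/s}\sigma_{2^j}$, so that $\norm{\alpha}_q\leq\norm{\alpha}_s\lesssim\norm{A}_s$. Splitting the Schmidt expansion of $A$ into dyadic blocks gives
$$2^{i/q}a^o_{2^i}(u)\leq\sum_{j\geq i}2^{(i-j)/q}\alpha_j.$$
Now apply Young's inequality.

(2) Let $k=[\frac n2]+1$. In both definitions of cotype we get $a^o_k(u)\leq Kk^{-1/q}\ell(u)$. If $\rk v<k$ and $P$ projects onto $(\ker v)^\perp$, then $u(1-P)=(u-v)(1-P)$, so $\norm{u(1-P)}_H\leq\norm{u-v}_H$.
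\end{proof}

\subsection{The case of Banach spaces with cotype 2}
Put $\beta_n(E)=\sup\{\norm{u}_H:u:\ell_2^n\to E,\ \norm{u}\leq1\}$. Recall that $E$ has cotype 2 if and only if every $u:\ell_2^n\to E$ factors as $BA$ with $\norm{A}_2\norm{B}\lesssim\ell(u)$; this is $\pi_2(u)\lesssim\ell(u)$ combined with Pietsch factorization.

\begin{thm}\label{thm-cot2}
Let $E$ be an operator space.
\begin{itemize}
\item[(1)] $E$ has cotype $(2,H)$ if and only if it has cotype 2 and $\sup_n\beta_n(E)<\infty$.
\item[(2)] If $E$ has cotype 2 and $2<q<\infty$, then $E$ has cotype $(q,H)$ if and only if $\beta_n(E)\lesssim n^{\frac12-\frac1q}$.
\item[(3)] $E$ always has cotype $(\infty,H)$.
\end{itemize}
\end{thm}
\begin{proof}
(1) Sufficiency is immediate from the factorization just recalled. Suppose that $E$ has cotype $(2,H)$ with constant $K$. It has cotype 2 since $\norm{B}\leq\norm{B}_H$. Let $\norm{u}\leq1$ and take $v$ from Lemma \ref{lem-norming}. If $T$ acts on $\ell_2^n$ and $\norm{T}_2\leq1$, then $\ell(uT)\leq1$, so $uT=BA$ with $\norm{A}_2\norm{B}_H\leq K$. Hence
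$$\norm{vuT}_1\leq\norm{vB}_2\norm{A}_2\leq K.$$
The supremum over $T$ gives $\norm{u}_H=\norm{vu}_2\leq K$.

(2) Sufficiency follows from Lemma \ref{lem-approx} (1) with $s=2$. Conversely, $\ell(u)\leq\sqrt n\norm{u}$, so Lemma \ref{lem-approx} (2) gives $\beta_n\leq\beta_{[n/2]}+Kn^{\frac12-\frac1q}$. Iterating produces a geometric sum.

(3) The map $v$ is a contraction, so $\norm{u}_H^2=\E\norm{v\sum g_kue_k}^2\leq\ell(u)^2$.
\end{proof}

The halving in (2) is familiar from the theory of weak cotype (see \cite{L2}). At $q=2$ it would lose a logarithm, which Lemma \ref{lem-norming} avoids.

\subsection{The fundamental function}
If $w$ is a family of $t$ matrices, then $w_k=(e_{1k}\otimes1)(\sum_le_{l1}\otimes w_l)$ up to zero blocks. This and its transpose give
\begin{equation}\label{phi}
\norm{w}_H\leq\varphi_H(t)\min\{\norm{w}_R,\norm{w}_C\}.
\end{equation}
Subquadraticity lets us drop the restriction on the length of the family.

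\begin{lem}\label{lem-J}
For every finite family $z$ of matrices and every $t\in\N$,
$$\norm{z}_H\leq\sqrt3\,\varphi_H(t)\max\{t^{-\frac12}\norm{z}_R,\norm{z}_C\}.$$
The same holds with $R$ and $C$ exchanged.
\end{lem}
\begin{proof}
We use the dual noncommutative Khintchine inequality (\cite{LP}, with the constant of \cite{HM}): for matrices $Z_i$ there is a matrix valued function $F$ of the signs with $\E\varepsilon_iF=Z_i$ and $\norm{F}_\infty\leq\sqrt3\max\{\norm{Z}_R,\norm{Z}_C\}$. Apply it to $Z_{kl}=z_k\otimes e_{l1}$, $l\leq t$, for which $\norm{Z}_R=\norm{z}_R$ and $\norm{Z}_C=\sqrt t\norm{z}_C$. We may take $F=\sum_{l\leq t}F_l\otimes e_{l1}$, and then $\E\varepsilon_{kl}F_l=z_k$. By Bessel's inequality,
$$t\sum_k\abs{\xi(z_k)}^2\leq\E\sum_l\abs{\xi(F_l)}^2$$
for every functional $\xi$. Lemma \ref{lem-dom} and \eqref{phi} give $t\norm{z}_H^2\leq\varphi_H(t)^2\norm{F}_\infty^2$.
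\end{proof}

For a family $y$ in $M_m$ write $\abs{y}_{ij}=(\sum_k\abs{y_k(i,j)}^2)^{1/2}$.

\begin{lem}\label{lem-perfect}
Let $H$ be perfectly Hilbertian, $0\leq\theta\leq1$ and $\varphi_H(n)\leq Kn^{\theta/2}$. Put $\omega(a,b)=\min\{a,b\}^\theta\max\{a,b\}^{1-\theta}$. If $\norm{y}_{H^*}\leq1$ and $f,g$ are probability vectors with positive entries, then
$$\Sigma:=\sum_{i,j}\abs{y}_{ij}^2\,\omega(f_i,g_j)\leq32K^2.$$
\end{lem}
\begin{proof}
We first claim that
\begin{equation}\label{test}
\Big\Vert\Big(\abs{y}_{ij}\,(\rho_{ij}t_{ij}^{1-\theta})^{\frac12}\Big)_{i,j}\Big\Vert_{M_m}\leq K
\end{equation}
whenever $\rho_{ij}\geq0$ and $t_{ij}\in\N$ satisfy $\sum_j\rho_{ij}\leq1$ and $\sum_i\rho_{ij}t_{ij}\leq1$. We may assume that all $N\rho_{ij}$ are integers for some $N\in\N$.

For a nonnegative matrix $a$, let $w(a)$ be the family $(N^{-1/2}a_{ij}\,e_{ij}\otimes e_{\alpha\beta})_{i,j,\alpha,\beta}$ in $M_m\otimes M_N$. Let $U,V$ be block diagonal, all of their blocks being independent random signed permutation matrices of size $N$. Given a family $X$ in $M_m\otimes M_N$ with blocks $X_k(i,j)$, put $a_{ij}^2=N^{-1}\sum_k\norm{X_k(i,j)}_2^2$. The entries of $UX_kV$ are uncorrelated, so
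$$\E\sum_k\abs{\xi(UX_kV)}^2=\sum_{i,j,\alpha,\beta}N^{-1}a_{ij}^2\abs{\xi(e_{ij}\otimes e_{\alpha\beta})}^2.$$
By Lemma \ref{lem-dom}, $\norm{w(a)}\leq\norm{X}$ both in $H$ and in $H^*$. The choice $X=y\otimes1$ gives $\norm{w(\abs y)}_{H^*}\leq1$.

For a second choice, select for each pair $(i,j)$ exactly $N\rho_{ij}$ rows in the $i$-th block of rows, and attach to each of them $t_{ij}$ columns in the $j$-th block of columns. By the two constraints, this can be done using no row or column twice. Let $X$ consist of the matrix units at the chosen positions, multiplied by $t_{ij}^{-\theta/2}$. It is a direct sum of families $(t^{-\theta/2}e_{1k})_{k\leq t}$, so $\norm{X}_H\leq K$. Here $a_{ij}^2=\rho_{ij}t_{ij}^{1-\theta}$. By duality the sum of the tensor products of corresponding terms of $w(a)$ and $w(\abs y)$ has norm at most $K$. Apart from zero blocks, this sum is the matrix in \eqref{test} tensored with a rank one projection. The claim follows.

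Now assume $\Sigma>0$ and put
$$\pi_{ij}=\Sigma^{-1}\abs{y}_{ij}^2\omega(f_i,g_j),\qquad F_i=f_i+\sum_j\pi_{ij},\qquad G_j=g_j+\sum_i\pi_{ij}.$$
Then $\sum F_i=\sum G_j=2$. By the symmetry between rows and columns we may assume that the set $\Gamma=\{(i,j):F_i\geq G_j\}$ has $\pi$-mass at least $\frac12$. On $\Gamma$ take $t_{ij}=\lceil F_i/G_j\rceil$ and $\rho_{ij}=\pi_{ij}/(2F_i)$, and take $\rho_{ij}=0$ elsewhere. Both constraints hold. Testing \eqref{test} on the vectors $\sqrt F$ and $\sqrt G$, and using that $\omega$ is increasing, we get
$$2K\geq\sum_\Gamma\Big(\tfrac12\abs{y}_{ij}^2\,\pi_{ij}\,\omega(F_i,G_j)\Big)^{\frac12}\geq\Big(\frac\Sigma2\Big)^{\frac12}\sum_\Gamma\pi_{ij}\geq\frac12\Big(\frac\Sigma2\Big)^{\frac12}.\qedhere$$
\end{proof}

\begin{prop}\label{prop-phi}
Let $1\leq r\leq\infty$, $\delta\geq0$ and $\varphi_H(n)\lesssim n^{\frac1{2r'}+\delta}$. Then
$$\norm{id:RC_n[r]\to H_n}_{cb}\lesssim\begin{cases}n^\delta&\text{if $\delta>0$,}\\ \log(n+1)&\text{if $\delta=0$,}\\ 1&\text{if $\delta=0$ and $H$ is perfectly Hilbertian.}\end{cases}$$
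Conversely, $\varphi_H(n)\leq n^{\frac1{2r'}}\norm{id:RC_n[r]\to H_n}_{cb}$.
\end{prop}
\begin{proof}
The last assertion holds because the families $(e_{1k})_{k\leq n}$ and $(e_{k1})_{k\leq n}$ have norm at most $n^{1/(2r')}$ in $RC[r]$.

For the first assertion let $z$ be a family of $n$ matrices. It suffices to consider $z$ of norm at most 1 in both $R[r]$ and $C[r]$ if $r\geq2$, and in one of them if $r<2$. An element of the unit ball of $[R,C]_\vartheta$ has $K$-functional at most $\lambda^\vartheta$ at $\lambda>0$. So in all cases the $K$-functional of $z$ is at most $\lambda^{1/r}$ for $\lambda\geq1$ and at most $\lambda^{1/r'}$ for $\lambda\leq1$. Taking $\lambda=2^j$, we write $z=z'_j+z''_j$ with
\begin{align*}
\norm{z'_j}_R&\leq2^{j/r},&\norm{z''_j}_C&\leq2^{-j/r'}&&(j\geq0),\\
\norm{z'_j}_R&\leq2^{-\abs j/r'},&\norm{z''_j}_C&\leq2^{\abs j/r}&&(j\leq0).
\end{align*}
Let $J\geq0$ be minimal with $4^J\geq n$, and put $\Delta_j=z'_{j+1}-z'_j=z''_j-z''_{j+1}$. Then $z=z'_{-J}+\sum_{-J\leq j<J}\Delta_j+z''_J$. Lemma \ref{lem-J} with $t=4^{\abs j}$ gives
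$$\norm{\Delta_j}_H\lesssim\varphi_H(4^{\abs j})2^{-\abs j/r'}\lesssim4^{\abs j\delta},$$
and by \eqref{phi} the two end terms have norm $\lesssim n^\delta$. Summing gives the first two bounds.

For the third put $\theta=1/r'$. The inequality
$$\sum_{i,j}\abs z_{ij}^2f_i^{1-\vartheta}g_j^\vartheta\leq\norm{z}_{[R,C]_\vartheta}^2$$
for probability vectors $f,g$ is clear for $\vartheta=0,1$, and follows in general by interpolation. The number $ab/\omega(a,b)$ is the larger of $a^\theta b^{1-\theta}$ and $a^{1-\theta}b^\theta$ if $r\geq2$, and the smaller if $r<2$. Therefore
\begin{equation}\label{zweight}
\sum_{i,j}\abs z_{ij}^2\frac{f_ig_j}{\omega(f_i,g_j)}\leq2.
\end{equation}
We must bound $\abs{\langle(\sum z_k\otimes y_k)\xi,\eta\rangle}$ for unit vectors $\xi,\eta$ and matrices $y_k$ of the same size as $z_k$ with $\norm{y}_{H^*}\leq1$. After multiplying $z$ and $y$ on both sides by unitaries, we may assume that $\eta=\sum\sqrt{f_i}\,e_i\otimes e_i$ and $\xi=\sum\sqrt{g_j}\,e_j\otimes e_j$, and by density that all $f_i,g_j>0$. The quantity is then at most $\sum\sqrt{f_ig_j}\abs z_{ij}\abs y_{ij}$. This is $\lesssim1$ by the Cauchy-Schwarz inequality, \eqref{zweight} and Lemma \ref{lem-perfect}.
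\end{proof}

\section{Cotype $(q,H)$ of $L_p$ spaces}\label{sec-Lp}

\subsection{A factorization}
We shall use the following known facts for $1\leq p<\infty$.
\begin{itemize}
\item[(F1)] (\cite{P3}, Lemma 1.7) We have $\norm{u}_{cb}=\sup_m\Vert I_{S_p^m}\otimes u\Vert$ and
$$\norm{X}_{M_m(E)}=\sup\{\norm{aXb}_{S_p^m(E)}:\norm a_{2p},\norm b_{2p}\leq1\}.$$
Also $S_p^m(L_p(\M))=L_p(M_m\otimes\M)$. The spaces $R[p]$ and $C[p]$ are the first row and column of $S_p$, and $R[p]^*=C[p]=R[p']$.
\item[(F2)] (\cite{LP}, and section 9.8 of \cite{P5}) The gaussian and Rademacher averages of $x$ in $L_p(\M)$ are equivalent to the maximum of $\Vert(\sum x_kx_k^*)^{1/2}\Vert_p$ and $\Vert(\sum x_k^*x_k)^{1/2}\Vert_p$ if $p\geq2$. For $p\leq2$ they are equivalent to the infimum of $\Vert(\sum x_k'^*x_k')^{1/2}\Vert_p+\Vert(\sum x_k''x_k''^*)^{1/2}\Vert_p$ over $x=x'+x''$. In particular the Rademacher functions span $RC[p]$ in $L_p$.
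\item[(F3)] (Haagerup's reduction theorem \cite{HJX} and a perturbation) Every finite dimensional subspace of $L_p(\M)$ is $(1+\epsilon)$-completely isomorphic to a subspace of $L_p(\Nc,\tau)$ consisting of bounded operators, where $\tau$ is a finite trace on a von Neumann algebra $\Nc$.
\end{itemize}
If $\M$ is infinite dimensional, $L_p(\M)$ contains every $\ell_p^n$ completely isometrically. If $\M$ is not subhomogeneous, it has corners of the form $M_n\otimes\M_0$ for all $n$, so $L_p(\M)$ contains every $S_p^n$. If $\M$ is subhomogeneous, $L_p(\M)$ is completely isomorphic to a commutative $L_p$ space.

For $p\leq2$ the next proposition is in substance the result of Junge (Proposition 4.2.6 of \cite{J}) used in \cite{L}. Changes of density for $p>2$ in a similar spirit appear in \cite{Xu}.

\begin{prop}\label{prop-fact}
Let $1\leq p<\infty$ and let $r,s$ be as in \eqref{rs}. Every $u:\ell_2^n\to L_p(\M)$ factors as $u=BA$ through some $\ell_2^m$ with $\norm{A}_s\norm{B}_{RC[r]}\lesssim\ell(u)$.
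\end{prop}
\begin{proof}
Restricting $B$ to the range of $A$ shows that the statement depends only on the range of $u$. So by (F3) we may assume that $x_k=ue_k\in\Nc$, where $\Nc$ has a finite trace $\tau$. In the subhomogeneous case we may also take $\Nc$ commutative. Let $\ell(u)=1$ and let $\epsilon>0$ be small.

Suppose that $p>2$. Put $d=(\epsilon+\sum x_kx_k^*)^{1/2}$, so $\norm d_p\lesssim1$, and define $u_\zeta\xi=d^{p\zeta/2-1}u\xi$ for $0\leq\operatorname{Re}\zeta\leq1$. Then $u_{2/p}=u$. If $\operatorname{Re}\zeta=0$, we have $\sum(u_\zeta e_k)(u_\zeta e_k)^*\leq1$, so $u_\zeta:C_n\to\Nc$ is a complete contraction. If $\operatorname{Re}\zeta=1$, we have $\norm{u_\zeta\xi}_2^2=\langle T_1\xi,\xi\rangle$, where $T_1\geq0$ does not depend on $\zeta$ and
$$\tr T_1=\tau\Big(d^{p-2}\sum x_kx_k^*\Big)\leq\tau(d^p).$$
Let $T\geq T_1$ be invertible. By homogeneity, $u_\zeta T^{-\zeta/2}$ is a complete contraction $C_n\to\Nc$ on the first line and $OH_n\to L_2(\Nc)$ on the second. By Stein interpolation, $uT^{-1/p}:C_n[p]\to L_p(\Nc)$ is a complete contraction. Multiplying on the right by powers of $(\epsilon+\sum x_k^*x_k)^{1/2}$ instead, we get $T_2$ with the same property for $R_n[p]$. Now take $T=T_1+T_2+\epsilon$, $A=T^{1/p}$ and $B=uT^{-1/p}$.

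Suppose that $p\leq2$. Split $x=x'+x''$ by (F2), and put $d=(\epsilon+\sum x_k'^*x_k')^{1/2}$. Define $A_1e_k=x_k'd^{p/2-1}\in L_2(\Nc)$ and $B_1\xi=\xi d^{1-p/2}$. Then $B_1A_1e_k=x_k'$ and $\norm{A_1}_2^2\leq\tau(d^p)\lesssim1$. Let $(\xi_i)$ be orthonormal in $L_2(\Nc)$, $y_i\in S_p^m$ and $h=(\sum y_i^*y_i)^{1/2}$. With powers taken on the support of $h$,
$$\sum_iy_i\otimes B_1\xi_i=\Big(\sum_iy_ih^{\frac p2-1}\otimes\xi_i\Big)(h\otimes d)^{1-\frac p2}.$$
By H\"older's inequality the $L_p$ norm of this is at most $\norm h_p\norm d_p^{1-p/2}$. By (F1), $B_1$ has c.b. norm $\lesssim1$ for the structure $C[p]$ on $L_2(\Nc)$. In the same way $x''=B_2A_2$, with $B_2$ completely bounded on $R[p]$. Then $A=(A_1,A_2)$ and $B(\xi,\eta)=B_1\xi+B_2\eta$ give a factorization in which $B$ is completely bounded on $R[p]\cap C[p]=RC[p]^*$. If $\Nc$ is commutative, take $x''=0$. In that case $B_1$ is also a left multiplication, so it is completely bounded on $R[p]+C[p]=RC[p']^*$.
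\end{proof}

\subsection{The criterion}
The following statement contains the first theorem of the introduction.

\begin{thm}\label{thm-main}
Let $\M$ be infinite dimensional, $1\leq p<\infty$ and $2\leq q<\infty$. Consider the conditions
\begin{itemize}
\item[(a)] $L_p(\M)$ has cotype $(q,H)$;
\item[(b)] \eqref{crit} holds;
\item[(c)] $q\geq s$ and \eqref{critphi} holds.
\end{itemize}
We always have (b) $\Rightarrow$ (a) $\Rightarrow$ (c). If $p\leq2$, then (a) $\Rightarrow$ (b). If $q>s$ or $H$ is perfectly Hilbertian, then (c) $\Rightarrow$ (b). In every case (c) implies (b) up to a factor $\log(n+1)$.
\end{thm}
\begin{proof}
Assume (b). Then $q\geq s$, because the left side of \eqref{crit} is at least 1. Factor $u=BA$ by Proposition \ref{prop-fact}. For every isometry $V$ on $\ell_2^k$ we have $\norm{BV}_H\lesssim k^{\frac1s-\frac1q}\norm B_{RC[r]}$. This gives (a), by definition if $q=2$ and by Lemma \ref{lem-approx} (1) if $q>2$.

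Assume (a) with $p\leq2$. The space $L_p(\M)$ has cotype 2, so $\beta_n(L_p(\M))\lesssim n^{\frac12-\frac1q}$ by Theorem \ref{thm-cot2}. It also contains the spaces $RC_n[r']$ with uniform constants: use Rademacher functions if $\M$ is subhomogeneous, and the vectors $e_{1k}\oplus e_{k1}$ otherwise. Hence $\norm{id:H_n^*\to RC_n[r']}_{cb}\lesssim n^{\frac12-\frac1q}$. Taking adjoints gives (b), and (c) follows from the last part of Proposition \ref{prop-phi}.

Assume (a) with $p>2$, and let $u=id:\ell_2^n\to\ell_p^n$. Since $\ell(u)\lesssim n^{1/p}$, Lemma \ref{lem-approx} (2) gives $P$ of rank at most $\frac n2$ with $\norm{u(1-P)}_H\lesssim n^{\frac1p-\frac1q}$. Signed permutations are complete isometries of $H_n^*$ and of $\ell_p^n$. The average of the conjugates of $1-P$ under them is a scalar $\geq\frac12$. Thus
\begin{equation}\label{ellp}
\norm{id:H_n^*\to\ell_p^n}_{cb}\lesssim n^{\frac1p-\frac1q},
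\end{equation}
and in particular $q\geq p$. The identity from $\ell_p^n$ to $R_n$ or to $C_n$ has c.b. norm at most $n^{1/(2p')}$, by interpolation between $p=1$ and $p=\infty$. Composing it with \eqref{ellp} gives (c).

The remaining assertions follow from Proposition \ref{prop-phi} with $\delta=\frac1s-\frac1q$.
\end{proof}

\section{The case $q=p>2$}\label{sec-end}
In this section $2<p<\infty$.

\subsection{Subhomogeneous algebras}
We need the theorem of Marcus, Spielman and Srivastava in the following form.

\begin{thm}[\cite{MSS}, Corollary 1.5]\label{thm-MSS}
Let $N\in\N$ and let $(v_i)$ be finitely many vectors in the unit ball of $\ell_2^n$ with $\sum v_iv_i^*\leq N$. They can be split into $N$ classes such that $\sum v_iv_i^*\leq4$ over each class.
\end{thm}

The cited statement is applied to the vectors $v_i/\sqrt N$, after adding short vectors to reach the identity.

\begin{thm}\label{thm-comm}
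Let $\M$ be infinite dimensional and subhomogeneous. Then $L_p(\M)$ has cotype $(p,H)$ if and only if $\kappa=\norm{id:H^*\to\ell_p}_{cb}$ is finite.
\end{thm}
\begin{proof}
Necessity is \eqref{ellp}. For sufficiency it is enough to consider $u:\ell_2^n\to\ell_p^m$. Write $u\xi=(w_i^{1/p}\langle\xi,v_i\rangle)_i$ with unit vectors $v_i$, and put $T=\sum w_iv_iv_i^*$. By (F2), $\tr T=\sum w_i\lesssim\ell(u)^p$. Let $\lambda_1\geq\lambda_2\geq\cdots$ be the eigenvalues of $T$. Let $P$ project onto the first $k-1$ eigenvectors, put $v_i'=(1-P)v_i$, and fix $\lambda>\lambda_k$.

For large $N$ the integers $n_i=\lceil Nw_i/\lambda\rceil$ satisfy $\sum n_iv_i'v_i'^*\leq N$. List each $v_i'$ exactly $n_i$ times and split the list by Theorem \ref{thm-MSS}. For each class, the map $\xi\mapsto(\langle\xi,v\rangle)_v$ has norm at most 2 into $\ell_2$. So it has c.b. norm at most $2\kappa$ from $H_n^*$ into $\ell_p$. For $y\in S_p^d(H_n^*)$ it follows that
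$$\norm{(I\otimes u(1-P))y}^p\leq\frac\lambda N\sum_in_i\norm{\langle y,v_i'\rangle}_{S_p^d}^p\leq\lambda(2\kappa)^p\norm y^p.$$
By (F1), $a^o_k(u)^p\leq(2\kappa)^p\lambda_k$. Now sum over $k$.
\end{proof}

\subsection{Two estimates for fermions}
A family $(b_k)$ of operators is a \emph{CAR family} if $b_kb_l+b_lb_k=0$ and $b_k^*b_l+b_lb_k^*=\delta_{kl}$. These relations are preserved by unitary changes of basis, and a finite CAR family generates a full matrix algebra.

The proof of the first estimate is the classical highest weight computation behind the characteristic identities for $\mathfrak{gl}_t$ (\cite{G}).

\begin{lem}\label{lem-car1}
Let $(b_{li})_{l\leq N,\,i\leq t}$ be a CAR family and $\sigma\in[0,\infty)^N$. The operator matrix $(\sigma_lb_{li})_{l,i}$ satisfies
$$\norm{(\sigma_lb_{li})}^2\leq\norm\sigma_2^2+t\norm\sigma_\infty^2.$$
\end{lem}
\begin{proof}
We may work in finite dimensions. Suppose first that all $\sigma_l=1$. We must bound $W=\sum e_{ij}\otimes E_{ij}$, where $E_{ij}=\sum_lb_{li}^*b_{lj}$. We have $[E_{ij},E_{kl}]=\delta_{jk}E_{il}-\delta_{il}E_{kj}$. Hence the operators $1\otimes E_{ij}-e_{ji}\otimes1$ form a representation of $\mathfrak{gl}_t$ which commutes with $W$. The eigenspace of an eigenvalue $\lambda$ of $W$ therefore contains a vector $(\xi_k)\neq0$ killed by these operators for all $i<j$. In particular $E_{ij}\xi_j=\xi_i$ for $i<j$. If $i$ is the first index with $\xi_i\neq0$, then
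$$\lambda\xi_i=\sum_{j\geq i}E_{ij}\xi_j=(E_{ii}+t-i)\xi_i,$$
so $\lambda\leq N+t$.

In general, normalize $\norm\sigma_\infty=1$. Then $(\sigma_l^2)$ is the expectation of the indicator function of a random set of expected size $\norm\sigma_2^2$. Since $\norm{(\sigma_lb_{li})}^2$ is convex in $(\sigma_l^2)$, the first case applies.
\end{proof}

Put $\gamma=\max\{\frac1p,\frac12-\frac1p\}$. What matters below is that $\gamma<\frac12$.

\begin{lem}\label{lem-car2}
For every CAR family $(b_k)$ and all $x_1,\dots,x_n\in L_p(\M)$,
$$\Big\Vert\sum_{k\leq n}b_k\otimes x_k\Big\Vert_{\min}\lesssim n^\gamma\norm x_{RC[p]}.$$
\end{lem}
\begin{proof}
By (F3) we work in $L_p(\Nc,\tau)$. Taking real and imaginary parts, we may replace the $b_k$ by anticommuting selfadjoint unitaries $c_k\in M_d$. Consider
$$\Theta:L_p(\{\pm1\}^n;L_p(\Nc))\to M_d(L_p(\Nc)),\qquad\Theta F=\sum_kc_k\otimes\E(\varepsilon_kF).$$
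We first bound $\Theta$ for the exponents $2$, $4$ and $\infty$. For the exponent $\infty$ its norm is at most $\sqrt n$, because the coefficients of $F$ have column norm at most $\norm F_\infty$.

Let the exponent be $\nu\in\{2,4\}$. It suffices to treat selfadjoint $F$. Put $y_k=\E(\varepsilon_kF)$, $X=\Theta F$ and $h=\sum y_k^2\leq\E F^2$. For $a\geq0$ with $\norm a_{2\nu}\leq1$, the Araki-Lieb-Thirring inequality $\tau((ABA)^\nu)\leq\tau(A^\nu B^\nu A^\nu)$ for positive operators (\cite{K}) gives
$$\Vert a\abs X^{\frac12}\Vert_{2\nu}^{2\nu}\leq(\tr\otimes\tau)(a^{2\nu}X^\nu)\leq\norm{(I\otimes\tau)(X^\nu)}.$$
By (F1) and H\"older's inequality, $\norm X^\nu_{M_d(L_\nu)}\leq\norm{(I\otimes\tau)(X^\nu)}$. For $\nu=2$ the right side is $\tau(h)\leq\norm F_2^2$.

For $\nu=4$ let $W=(I\otimes\tau)(X^4)=\sum\tau(y_iy_jy_ky_l)c_ic_jc_kc_l$. We have
$$c_ic_jc_kc_l+c_jc_kc_lc_i=2\delta_{ij}c_kc_l-2\delta_{ik}c_jc_l+2\delta_{il}c_jc_k.$$
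Since $\tau$ is a trace, both terms on the left contribute $W$, and $\tau(y_iy_jy_iy_l)$ is symmetric in $j$ and $l$. Therefore
$$W=2\sum_{k,l}G_{kl}c_kc_l-\sum_{i,j}\tau(y_iy_jy_iy_j),\qquad G_{kl}=\tau(hy_ky_l).$$
The matrix $G$ is positive with trace $\tau(h^2)$. So $\sum G_{kl}c_kc_l$ and $\sum G_{kl}c_lc_k$ are positive operators with sum $2\tau(h^2)$. The scalar term has modulus at most $\sum\norm{y_iy_j}_2^2=\tau(h^2)$. Hence $\norm W\leq5\tau(h^2)\leq5\norm F_4^4$.

By interpolation, $\norm\Theta\lesssim\max\{1,n^{\frac12-\frac2p}\}$ for our exponent $p$. Now $\norm x_{C[p]}$ is the c.b. norm of $x$ as a map on $R_n[p]$. Applying this map to $\sum e_{k1}\otimes e_k$ and using (F1) gives $\Vert(\sum x_k^*x_k)^{1/2}\Vert_p\leq n^{1/p}\norm x_{C[p]}$, and similarly for rows. By (F2), $F=\sum\varepsilon_kx_k$ satisfies $\norm F_p\lesssim n^{1/p}\norm x_{RC[p]}$. Apply $\Theta$ to $F$.
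\end{proof}

\subsection{A counterexample}
Choose integers $1\leq n_1<n_2<\cdots$ such that $t_j=4^{n_j}$ satisfy
\begin{equation}\label{lac}
\sum_jt_j^{-\frac1p}\leq1\qquad\text{and}\qquad t_j^{\frac12}\,t_{j+1}^{\gamma-\frac12}\leq2^{-j}.
\end{equation}
Split $\N$ into consecutive intervals $I_j$ with $\abs{I_j}=t_j$. Let $(b_{li})_{l,i\in\N}$ be the annihilation operators on the antisymmetric Fock space $\F$ over $\ell_2(\N^2)$.

For a finitely supported scalar matrix $D=(D_{kl})$ and a finitely supported family $\xi=(\xi_i)$ in $\mathbb C^m\otimes\F$, put
$$\psi^j_k=\sum_l\sum_{i\in I_j}D_{kl}(1\otimes b_{li})\xi_i,\qquad Q(D,\xi)=\norm D_2^2\sum_i\norm{\xi_i}^2+\sum_{j,k}\Vert\psi^j_k\Vert^2.$$
For a finite family $z$ in $M_m$ define
\begin{equation}\label{star}
\norm z_*=\sup\Big\{\Big\Vert\sum_{j,k}t_j^{-\frac1{2p}}(z_k\otimes1)\psi^j_k\Big\Vert:Q(D,\xi)\leq1\Big\}.
\end{equation}

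\begin{lem}\label{lem-H}
The formula $\norm z_H=\max\{\norm z_{R[p]},\norm z_{C[p]},\norm z_*\}$ defines a subquadratic homogeneous Hilbertian operator space $H$.
\end{lem}
\begin{proof}
By \eqref{lac} and the Cauchy-Schwarz inequality, $\norm z_*\leq\norm z_R$. So $\norm z_H$ is finite, and it is the Euclidean norm when $m=1$. Since $R[p]$ and $C[p]$ are subquadratic and homogeneous, only $\norm\cdot_*$ has to be checked.

Left multiplication of $z$ by a contraction decreases the vector in \eqref{star}. Right multiplication by a contraction $\beta$ amounts to replacing $\xi_i$ by $(\beta\otimes1)\xi_i$, which decreases $Q$. For a direct sum $z\oplus z'$, both $Q$ and the squared norm of the vector in \eqref{star} are additive under the corresponding splitting of $\xi$. This proves Ruan's axioms.

A contraction $T$ acting on the index $k$ amounts to replacing $D$ by $TD$, which decreases $Q$. This proves homogeneity. Finally, $Q$ is additive when the rows of $D$ are partitioned, so subquadraticity follows from the Cauchy-Schwarz inequality.
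\end{proof}

\begin{thm}\label{thm-counter}
For this $H$, every $L_p(\M)$ has cotype $(p,H)$, but $id:RC[p]\to H$ is not completely bounded.
\end{thm}
\begin{proof}
\emph{Cotype.} We show that $\norm x_H\lesssim\norm x_{RC[p]}$ for finite families $x$ in $L_p(\M)$. Then Proposition \ref{prop-fact} and Lemma \ref{lem-approx} (1) give cotype $(p,H)$. Let $\norm x_{RC[p]}\leq1$, and let $z$ be the image of $x$ under a complete contraction into $M_m$. It suffices to prove $\norm z_*\lesssim1$.

Let $Q(D,\xi)\leq1$. By rescaling we may assume $\norm D_2=1$. Applying unitaries to the index of $x$ and to the index $l$ of the CAR family, we may assume that $D$ is diagonal with entries $\sigma_1\geq\sigma_2\geq\cdots\geq0$. Thus $\sigma_k\leq k^{-1/2}$ and $\psi^j_k=\sigma_k\sum_{i\in I_j}(1\otimes b_{ki})\xi_i$. Put
$$\mu_j^2=\sum_{i\in I_j}\norm{\xi_i}^2+\sum_k\Vert\psi^j_k\Vert^2,$$
so that $\sum\mu_j^2\leq1$. By Lemma \ref{lem-car1}, for every set $\Lambda$ of indices,
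\begin{equation}\label{psi}
\sum_{k\in\Lambda}\Vert\psi^j_k\Vert^2\leq\mu_j^2\Big(\sum_{k\in\Lambda}\sigma_k^2+t_j\max_{k\in\Lambda}\sigma_k^2\Big).
\end{equation}
We split the sum in \eqref{star} into three parts.

(i) \emph{The terms with $k>t_{j+1}$.} Apply Lemma \ref{lem-car2} on dyadic blocks of $k$. For each $i$ we get
$$\Big\Vert\sum_{k>t_{j+1}}\sigma_kz_k\otimes b_{ki}\Big\Vert\lesssim t_{j+1}^{\gamma-\frac12}.$$
Since $\sum_{i\in I_j}\norm{\xi_i}\leq t_j^{1/2}$, \eqref{lac} shows that this part is $\lesssim\sum_j2^{-j}$.

(ii) \emph{The terms with $t_j<k\leq t_{j+1}$.} Let $\delta_j^2$ be the sum of $\sigma_k^2$ over $t_j/2<k\leq t_{j+1}$. Then $\sum\delta_j^2\leq2$, and $t_j\sigma_k^2\leq2\delta_j^2$ for $k>t_j$. Consider the linear map
$$y\mapsto\sum_{t_j<k\leq t_{j+1}}(y_k\otimes1)\psi^j_k=\sum_{i\in I_j}\Big(\sum_{t_j<k\leq t_{j+1}}\sigma_ky_k\otimes b_{ki}\Big)\xi_i.$$
On $M_m(R)$ it has norm at most $\sqrt3\mu_j\delta_j$, by \eqref{psi}. On $M_m(C)$ it has norm at most $t_j^{1/2}\mu_j\delta_j$, since each inner sum has norm at most $\delta_j\norm y_C$. So on $M_m(R[p])$ its norm is at most $\sqrt3\,t_j^{1/(2p)}\mu_j\delta_j$. This part is therefore $\lesssim\sum\mu_j\delta_j\lesssim1$.

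(iii) \emph{The terms with $k\leq t_j$.} We discard the $k$ with $\sigma_k=0$. For scalars $\lambda_k$ we have $\norm{(\lambda_kz_k)}_R\leq\norm\lambda_{2p}\norm z_{R[p]}$, by interpolation between $p=\infty$ and $p=1$. With $\lambda_k=\sigma_k^{1/p}$, the square of the norm of this part is at most
$$\sum_k\sigma_k^{-\frac2p}\Big\Vert\sum_{j:\,t_j\geq k}t_j^{-\frac1{2p}}\psi^j_k\Big\Vert^2.$$
Let $\Lambda_\nu=\{k:2^{-\nu-1}<\sigma_k\leq2^{-\nu}\}$. By the definition of $\mu_j$ and by \eqref{psi},
$$\Big(\sum_{k\in\Lambda_\nu,\ k\leq t_j}\Vert\psi^j_k\Vert^2\Big)^{\frac12}\lesssim\mu_j\min\{1,2^{n_j-\nu}\}.$$
So the previous sum is $\lesssim\sum_\nu(\sum_j\mu_j\chi(\nu-n_j))^2$, where $\chi(l)=2^{l/p}\min\{1,2^{-l}\}$. Since $\chi\in\ell_1(\mathbb Z)$ and the $n_j$ are distinct, Young's inequality bounds it by a constant.

\emph{Failure of complete boundedness.} Fix $L\in\N$, and put $I=I_1\cup\dots\cup I_L$ and $N=\abs I$. Let $\F_0\subset\F$ be the Fock space of the modes $(k,i)$ with $k\leq N$ and $i\in I$. In its standard basis $(f_\alpha)$ the corresponding $b_{ki}$ are real matrices. Let $\Omega=(\dim\F_0)^{-1/2}\sum f_\alpha\otimes f_\alpha$. Then
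$$\norm{(1\otimes b_{ki})\Omega}^2=\langle(b_{ki}\otimes b_{ki})\Omega,\Omega\rangle=\tfrac12.$$
For $k\leq N$ define $z_k(\zeta):\ell_2(I)\otimes\F_0\to\F_0$ by
$$z_k(\zeta)(e_i\otimes f)=N^{-\frac12}\,t_j^{\frac{\zeta-1}2}\,b_{ki}f,\qquad i\in I_j.$$
We regard these as square matrices by adding zeros, and put $z=z(\frac1p)$.

If $\operatorname{Re}\zeta=0$, then $\norm{z(\zeta)}_R^2\leq L$. If $\operatorname{Re}\zeta=1$, then $\norm{z(\zeta)}_C^2\leq2$ by Lemma \ref{lem-car1}. Hence $\norm{z(\vartheta)}_{[R,C]_\vartheta}\leq\sqrt2L^{(1-\vartheta)/2}$. Since $z$ is $z(\frac1{p'})$ multiplied on the right by a contraction, the values $\vartheta=\frac1p$ and $\vartheta=\frac1{p'}$ give
$$\norm z_{RC[p]}\leq\sqrt2\,L^{\frac1{2p'}}.$$
On the other hand, take $D=N^{-1/2}I_N$ and $\xi_i=(Lt_j)^{-1/2}e_i\otimes\Omega$ for $i\in I_j$, $j\leq L$. Then $\sum\norm{\xi_i}^2=1$ and $\Vert\psi^j_k\Vert^2=(2NL)^{-1}$, so $Q(D,\xi)=\frac32$. Moreover
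$$\langle(z_k\otimes1)\psi^j_k,\Omega\rangle=\tfrac12N^{-1}L^{-\frac12}t_j^{\frac1{2p}}\qquad(k\leq N,\ j\leq L).$$
Thus $\norm z_*\geq\sqrt{L/6}$, and $\norm z_H/\norm z_{RC[p]}\gtrsim L^{\frac1{2p}}$, which is unbounded.
\end{proof}

\section{Applications}\label{sec-app}

\subsection{The classical choices of $H$}
The spaces $R[a]$ and $C[a]$ are perfectly Hilbertian, and $RC[a]$ is completely isomorphic to a perfectly Hilbertian space (see \cite{L,P2}). We have $\varphi_{RC[a]}(n)\sim n^{1/(2a')}$, and for $a\geq2$ the spaces $R[a]$ and $C[a]$ have this fundamental function too. Theorem \ref{thm-main} now gives the following.

\begin{cor}
Let $\M$ be infinite dimensional, $1\leq p<\infty$ and $2\leq q<\infty$. Let $H=RC[a]$ with $1\leq a\leq\infty$, or let $H=R[a]$ or $C[a]$ with $a\geq2$. Then $L_p(\M)$ has cotype $(q,H)$ if and only if
$$\frac1q\leq\frac1s-\frac12\max\Big\{0,\frac1r-\frac1a\Big\}.$$
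\end{cor}

For instance, $S_1$ has cotype $(q,OH)$ exactly for $q\geq4$. For $p\geq2$, $S_p$ has cotype $(p,R+C)$, but it has cotype $(q,R\cap C)$ only for $q\geq2p$. So $R\cap C$ should be read as $R+C$ in the second half of Corollary 3.13 of \cite{L}.

For $1<p<\infty$ the spaces $L_p(\M)$ are reflexive and $K$-convex. By Proposition 3.6 of \cite{L}, $L_p(\M)$ then has type $(q',H)$ if and only if $L_{p'}(\M^{op})$ has cotype $(q,H)$. All our results on cotype thus have versions for type.

\subsection{The best $S_q$-cotype of the Schatten classes}
By Proposition 2.2 of \cite{L}, $E$ has $S_q$-cotype if and only if
$$\norm{(x_{ij})}_{S_q^n(E)}\lesssim\Big(\E\Big\Vert\sum g_{ij}x_{ij}\Big\Vert^2\Big)^{\frac12}.$$
We may take the $g_{ij}$ complex. The property passes to larger $q$.

\begin{thm}
Let $\M$ not be subhomogeneous, $1\leq p<\infty$ and $2\leq q\leq\infty$. Then $L_p(\M)$ has $S_q$-cotype if and only if $\frac1q\leq\min\{\frac1{p'},\frac2p-\frac12\}$.
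\end{thm}
\begin{proof}
Necessity is Theorem 2.12 of \cite{L}, since $L_p(\M)$ contains every $S_p^n$.

Let $p\leq2$. By Proposition \ref{prop-fact}, $x_{ij}=BAe_{ij}$, where $B$ is completely contractive on $R[p]\cap C[p]$ and $\norm A_2$ is dominated by the gaussian average. Both $R[p]$ and $C[p]$ have $S_{p'}$-cotype (Theorem 2.8 of \cite{L}), so $\norm{(x_{ij})}_{S^n_{p'}(L_p)}\lesssim\norm A_2$.

Let $2\leq p\leq4$. By (F3) we work with a finite trace. For $F:\Omega\to\Nc$ let $\widehat F$ be the matrix with entries $\widehat F_{ij}=\E(\bar g_{ij}F)$, and put
$$\Theta_\zeta F=\big((ij)^{\frac{\zeta-1}4}\widehat F_{ij}\big)_{i,j}.$$
For $\operatorname{Re}\zeta=1$ this is a contraction from $L_2(\Omega;L_2(\Nc))$ to $L_2(M_n\otimes\Nc)$. For $\operatorname{Re}\zeta=0$ the lower triangular part of $\Theta_\zeta F$ has operator norm at most
$$\Big(\max_i\sum_{j\leq i}(ij)^{-\frac12}\Big)^{\frac12}\Big\Vert\sum_{i,j}\widehat F_{ij}^*\widehat F_{ij}\Big\Vert^{\frac12}\leq\sqrt2\norm F_\infty,$$
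and the upper triangular part is treated in the same way. By Stein interpolation, $\Vert((ij)^{-1/8}\widehat F_{ij})\Vert_4\lesssim\norm F_4$.

The $i$-th singular value of a matrix in the unit ball of $S_8^n$ is at most $i^{-1/8}$, and the law of $(g_{ij})$ is invariant under left and right multiplication by unitaries. So $\Vert a\widehat Fb\Vert_4\lesssim\norm F_4$ whenever $\norm a_8,\norm b_8\leq1$. By (F1), $F\mapsto\widehat F$ is bounded from $L_4(\Omega;L_4(\Nc))$ to $S_\infty^n(L_4(\Nc))$. Interpolating with the $L_2$ estimate, it is bounded from $L_p(\Omega;L_p(\Nc))$ to $S_q^n(L_p(\Nc))$ for $\frac1q=\frac2p-\frac12$. Take $F=\sum g_{ij}x_{ij}$ and use Kahane's inequality.
\end{proof}

By duality (Proposition 2.4 of \cite{L}), for $1<p<\infty$ and $1\leq t\leq2$ the space $S_p$ has $S_t$-type if and only if $\frac1t\geq\max\{\frac1p,\frac2p-\frac12\}$.

\end{document}
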